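\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tS}{\widetilde S}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\Ge}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Growth of dilatations in the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farb, Leininger and Margalit showed that the least entropy of a pseudo-Anosov
map in the $k$-th term of the Johnson filtration tends to infinity with $k$,
uniformly in the genus. The known examples have entropy polynomial in $k$,
whereas the known lower bound, due to Malestein and Putman, is logarithmic.
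We show that the growth is polynomial: the entropy is at least a universal
constant times $k^{1/7}$. The proof uses a version of Milnor's
$\mu$-invariants for paths crossing a simple closed curve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Let $S$ be a closed oriented surface of genus at least two, and let
$\pi=\gamma_1\supset\gamma_2\supset\dots$ be the lower central series of its
fundamental group. The $k$-th term $\cN_k(S)$ of the Johnson filtration consists
of the mapping classes which induce inner automorphisms of $\pi/\gamma_{k+1}$.
Thus $\cN_1(S)$ is the Torelli group. A map which lies deep in this filtration
is hard to tell from the identity by algebra, and one expects it to be
complicated dynamically. For a pseudo-Anosov map $f$ the usual measure of this
is the dilatation $\lambda(f)$, or the entropy $\log\lambda(f)$. Denote by
$h_k(S)$ the least entropy of a pseudo-Anosov element of $\cN_k(S)$.

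Farb, Leininger and Margalit \cite{FLM} bounded $h_k(S)$ from both sides by
functions of $k$ alone, which tend to infinity, and raised the problem of
estimating these functions. Their construction, applied to the short words of
Elkasapy \cite{El}, gives an upper bound of order $k^{1.441}$. An explicit lower
bound was found by Malestein and Putman \cite{MP2}. They showed that, for large
$k$, two distinct simple closed curves which are conjugate in $\pi/\gamma_{k+1}$
must intersect at least a fixed power of $k$ times. This bounds $h_k(S)$ from
below by a multiple of $\log k$. To our knowledge, it has remained open whether
the true growth is logarithmic, polynomial, or something in between.

\subsection{Brief statement of results}
We show that it is polynomial. There is a constant $C$ such that
$$C^{-1}k^{1/7}\le h_k(S)\le Ck^{1.441}$$
for all $k\ge1$ and all $S$. The new part is the lower bound. It follows from an
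estimate of order $\exp(C^{-1}k^{1/7})$ for the intersection number of two
curves as above, see Section \ref{main_sec}. We do not determine the optimal
exponent.

Our starting point is the idea behind Polyak's skein relation \cite{Po}. One
regards a single arc as loose, and computes its $\mu$-invariants crossing by
crossing; each crossing contributes a product of invariants of the two arcs into
which it splits the picture. We apply this to a path which crosses the lifts of
a simple closed curve. We find that a sequence of $\ell$ crossings is detected
in a nilpotent quotient of class $O(\ell)$, however much the path winds along
the curve. An entropy count then shows that, in the corresponding cover, almost
all strands of a lifted curve which meet the same transversal are parallel. This
allows us to halve the number of intersection points again and again {\em in the
same cover}, which is the source of the exponential gain.

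Several other ingredients are borrowed. Finite covers were applied to this
problem in \cite{MP2}; for the detection of intersections by their homology see
also \cite{BZ}. Lemma \ref{word_lem} adapts the argument for free groups in
\cite{Fox,MP1}. The count in Lemma \ref{entropy_lem} is an entropy form of the
Moore bound for irregular graphs \cite{AHL}. Halving an intersection number by
surgery is familiar from \cite{He}, and treating a spiral in one step
from \cite{AHT}.

\section{Preliminaries}

\subsection{Curves, lines and strands}\label{lines_sec}
By a {\em curve} we mean an oriented non-contractible simple closed curve on
$S$. We refer to \cite{FM} for the standard facts on curves, arcs and Dehn
twists. The group $\pi$ acts on the universal cover $U$ of $S$. The components
of the preimage in $U$ of a curve $c$ are called {\em $c$-lines}; their set is
denoted by $\cL_c$. The stabilizer of a line $L$ is generated by the element
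$t_L$ which shifts $L$ forward by one period, and $t_{gL}=gt_Lg^{-1}$. If
$L\ne L'$ are $c$-lines, then $t_L$ and $t_{L'}$ do not commute, and only the
identity preserves both lines.

Let curves $\alpha$ and $c$ be in {\em minimal position}, i.e.\ transverse and
without bigons, with $M\ge1$ crossings. Then an $\alpha$-line meets a $c$-line
at most once. A {\em strand} is a segment of an $\alpha$-line between two
consecutive crossings with $c$-lines, taken with either direction. Two strands
are {\em parallel} if they go from the same line $L$ to the same line $L'$.
Together with segments of $L$ and $L'$ they bound a rectangle. No other $c$-line
enters it, and an $\alpha$-line which enters it runs from $L$ to $L'$. Hence the
strands from $L$ to $L'$ start at consecutive crossings of $L$ and end at
consecutive crossings of $L'$. There are at most $M$ of them, since
$t_LL'\ne L'$.

\subsection{Polynomial functions}\label{poly_sec}
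Let $I\subset\Z\pi$ be the augmentation ideal, $Y$ a set with an action of
$\pi$, and $A$ a commutative ring. A function $\phi:Y\to A$ has {\em degree at
most $d$} if its linear extension to $\Z[Y]$ vanishes on $I^{d+1}\Z[Y]$. By the
Leibniz rule for differences, $\deg(\phi\psi)\le\deg\phi+\deg\psi$. For $Y=\pi$
the degree is preserved by left and right translations. Since $g-1\in I^{k+1}$
for $g\in\gamma_{k+1}$, a function of degree at most $k$ on $\pi$ factors
through $\pi/\gamma_{k+1}$.

For a prime $p$ put
$$D_j=\{g\in\pi:\ g-1\in I^j+p\Z\pi\}.$$
This is a characteristic subgroup of finite index. Two elements are congruent
modulo $D_j$ if and only if all functions $\pi\to\F_p$ of degree less than $j$
agree on them. If $j\le p$, then $g^p\in D_j$ for every $g$, because
$g^p-1\equiv(g-1)^p$ modulo $p$.

The next fact is a variant of a known lemma on periodic functions \cite{Wi}.

\begin{lem}\label{indicator_lem}
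Let $\xi_1,\dots,\xi_m:\pi\to\F_p$ have degree less than $j$. Then the indicator
function $\chi:\pi\to\Z/p^m$ of their common zero set has degree less than
$2pmj$.
\end{lem}

\begin{proof}
Let $\chi_0:\Z^m\to\Z/p^m$ be the indicator function of $p\Z^m$. On $p$-periodic
functions the difference operators satisfy $(1+\nabla_i)^p=1$, so $\nabla_i^p$
is divisible by $p$. Thus every product of $2pm$ such operators annihilates
$\chi_0$. By Newton's formula, $\chi_0$ is a linear combination of products
$\prod\binom{x_i}{a_i}$ with $\sum a_i<2pm$.

Degrees may be computed on a finitely generated free group $F$ which maps onto
$\pi$. The group $\Z F/I^j$ is free abelian, so $\xi_i$ lifts to a function
$\Xi_i:F\to\Z$ of degree less than $j$. Now
$\chi=\chi_0(\Xi_1,\dots,\Xi_m)$. The integer-valued function
$\prod\binom{\Xi_i}{a_i}$ has degree at most $j\sum a_i$ over $\mathbb Q$, hence
also over $\Z$.
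\end{proof}

\subsection{Short loops}
Loops of bounded complexity are detected in bounded degree, whatever the genus.

\begin{lem}\label{short_lem}
There are integers $p_0>d\ge2$, independent of $S$, with the following property.
If $p\ge p_0$ and $g\in\pi\setminus\{1\}$ is freely homotopic to a closed path
of at most $100$ edges in a graph embedded in $S$, then $g\notin D_d$.
\end{lem}

\begin{proof}
We may assume that the path covers the graph. Let $\Sigma$ be a regular
neighbourhood of the graph together with those complementary regions which are
discs. In every other complementary region of genus at least two, pinch all
handles but one to a point. We get a map from $S$ to a closed surface $S'$. No
component of $S'\setminus\Sigma$ is a disc, so $\pi_1\Sigma$ injects into
$\pi_1S'$, and the image $g'$ of $g$ is non-trivial.

Up to homeomorphism there are finitely many possibilities for $S'$ together with
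the path. Orientable surface groups are residually free \cite{Ba}, hence
residually torsion-free nilpotent, and a finitely generated torsion-free
nilpotent group embeds in a group of unitriangular integer matrices \cite{Ha}.
So in each case $g'$ survives in such a matrix group. Take $d$ to be the largest
size of the matrices used, and $p_0$ so large that $g'$ still survives modulo
every $p\ge p_0$. The ideal $I^d$ acts by zero in these representations.
\end{proof}

We fix $d$ and $p_0$ for the rest of the paper, and always take $p\ge p_0$.

\subsection{$\mu$-invariants of a loose path}
Let $c$ be a curve and $o\in U$ a point off the $c$-lines. A generic path from
$o$ to $go$ spells a word in the letters $L^{\pm1}$, $L\in\cL_c$, which records
the lines it crosses and the signs of the crossings. The resulting element
$W(g)$ of the free group on $\cL_c$ does not depend on the path, and
$W(gh)=W(g)\cdot gW(h)$.

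Let $\theta$ be the Magnus expansion of this free group, $\theta(L)=1+X_L$.
Given functions $\phi_1,\dots,\phi_m:\cL_c\to A$, define
$\mu_{\phi_1\dots\phi_m}(w)$ by taking the part of degree $m$ of $\theta(w)$ and
replacing each monomial $X_{L_1}\cdots X_{L_m}$ with
$\phi_1(L_1)\cdots\phi_m(L_m)$. Since
$\theta(uLv)-\theta(uv)=\theta(u)X_L\theta(v)$, the splitting formula of
\cite{Po} takes the form
$$\mu_{\phi_1\dots\phi_m}(uLv)-\mu_{\phi_1\dots\phi_m}(uv)=
\sum_{i=1}^m\mu_{\phi_1\dots\phi_{i-1}}(u)\,\phi_i(L)\,
\mu_{\phi_{i+1}\dots\phi_m}(v).$$
Splitting a word $w=L_1^{a_1}\cdots L_t^{a_t}$ at all its crossings, we get
\begin{equation}\label{split_eq}
\mu_{\phi_1\dots\phi_m}(w)=\sum_{i_1\le\dots\le i_m}
\phi_1(L_{i_1})\cdots\phi_m(L_{i_m})\prod_{i=1}^t\binom{a_i}{n_i},
\end{equation}
where $n_i$ is the number of the indices $i_1,\dots,i_m$ equal to $i$. For
$g\in\pi$ we write $\mu_{\phi_1\dots\phi_m}(g)$ for the value on $W(g)$.

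\begin{lem}\label{degree_lem}
The function $\mu_{\phi_1\dots\phi_m}:\pi\to A$ has degree at most
$\sum(\deg\phi_i+1)$.
\end{lem}

\begin{proof}
Put $V=\Z[\cL_c]$ and regard $\theta$ as a map to the truncated tensor algebra
$T=\bigoplus_{i\le m}V^{\otimes i}$. Give weight $b$ to the elements of
$I^{b-1}V$, and let $T_b$ be spanned by the products of total weight at least
$b$. The formula $g*x=\theta(W(g))\cdot g(x)$ defines an action of $\pi$ on $T$.
We have $\theta(W(g))-1\in T_1$, and $g(x)-x\in T_{b+1}$ for $x\in T_b$. Hence
$I*T_b\subset T_{b+1}$ and $I^b*1\subset T_b$. It remains to note that
$\mu_{\phi_1\dots\phi_m}(g)$ is the value of
$\phi_1\otimes\dots\otimes\phi_m$ on $g*1$, and that this functional vanishes on
$T_b$ for $b>\sum(\deg\phi_i+1)$.
\end{proof}

\section{Intersection numbers and dilatations}

\subsection{Main Theorem}\label{main_sec}
Denote by $i(\alpha,\beta)$ the geometric intersection number of two curves.

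\begin{thm}\label{main_th}
There is a constant $C$, independent of $S$, with the following property. Let
$\alpha$ and $\beta$ be curves with $n=i(\alpha,\beta)\ge1$. If $\alpha$ is
conjugate in $\pi/\gamma_{k+1}$ to a loop disjoint from $\beta$, for instance to
a parallel copy of $\beta$, then
$$k\le C(\log_22n)^7.$$
\end{thm}

\begin{cor}\label{main_cor}
There is a constant $C'>0$ such that $\log\lambda(f)\ge C'k^{1/7}$ for every
$S$, every $k\ge1$ and every pseudo-Anosov $f\in\cN_k(S)$.
\end{cor}

\begin{proof}
We use two results of \cite{FLM}. First, if $f$ is pseudo-Anosov and
$i(b,f(b))\ge n\ge3$ for every curve $b$, then $\lambda(f)>n/2$. Second,
$\log\lambda(f)>0.197$ for all pseudo-Anosov $f\in\cN_1(S)$.

By the first result, some curve $b$ has $i(b,f(b))\le2\lambda(f)$. The curve
$\alpha=f(b)$ is conjugate to $b$ in $\pi/\gamma_{k+1}$ and is not isotopic to
$b$ with either orientation. If $i(\alpha,b)>0$, put $\beta=b$. Otherwise
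$\alpha$ is a non-peripheral curve in $S\setminus b$, and we choose
$\beta\subset S\setminus b$ with $i(\alpha,\beta)\in\{1,2\}$. In both cases
Theorem \ref{main_th} gives $k\le C(\log_24\lambda(f))^7$. By the second result,
$\log_24\lambda(f)$ is at most a constant times $\log\lambda(f)$.
\end{proof}

\begin{ex}
Let us recall where the upper bound comes from. The examples of \cite{FLM} use
two multitwists in $\cN_1(S)$, which act in Thurston's construction by the
matrices
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-z&1\end{smallmatrix}\right)$,
where $z>2$ is bounded independently of the genus. Substitute them into a
non-trivial word $w$ in the $k$-th term of the lower central series of the free
group, $k\ge2$. The result lies in $\cN_k(S)$. Its matrix is hyperbolic, so it
is pseudo-Anosov, with dilatation at most $(1+z)^{|w|}$. By \cite{El} one can
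take $|w|=O(k^{\log_\varphi2})$, where $\varphi$ is the golden ratio and
$\log_\varphi2<1.441$. Thus $1/7$ cannot be replaced in Corollary \ref{main_cor}
by $1.441$.
\end{ex}

\subsection{Telling lines apart}
Let $c$ be a curve. Call two $c$-lines {\em equivalent}, $L\sim L'$, if
$t_L\equiv t_{L'}$ modulo $D_d$. This relation is $\pi$-invariant. The linear
map $L\mapsto t_L$ sends $I^d\Z[\cL_c]$ into $I^d$, since
$gxg^{-1}-x\in I^{b+1}$ for $x\in I^b$. Hence any two equivalence classes are
separated by a function $\cL_c\to\F_p$ of degree less than $d$ which is constant
on each class.

\begin{lem}\label{word_lem}
Suppose that the image of $W(g)$ in the free group on the equivalence classes is
$K_1^{a_1}\cdots K_m^{a_m}$, where $m\ge1$, $K_i\ne K_{i+1}$ and $p\nmid a_i$.
Then $g\notin D_{2dm}$.
\end{lem}

\begin{proof}
Choose functions $\phi_b:\cL_c\to\F_p$ of degree at most $2d-2$, constant on
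each class, with $\phi_b(K_b)=1$ and $\phi_b(K_{b\pm1})=0$. Then
$\mu_{\phi_1\dots\phi_m}(g)$ may be computed by applying \eqref{split_eq} to the
word $K_1^{a_1}\cdots K_m^{a_m}$. For $1\le i_1\le\dots\le i_m\le m$, the
sequence $i_b-b$ starts with a non-negative number, ends with a non-positive
one, and drops by at most $1$ at each step. So either it is identically zero, or
it takes one of the values $\pm1$. In the latter case the corresponding term
vanishes. Therefore $\mu_{\phi_1\dots\phi_m}(g)=a_1\cdots a_m\ne0$. This
function vanishes at the identity, and its degree is less than $2dm$ by
Lemma \ref{degree_lem}.
\end{proof}

Now let $\alpha$ be in minimal position with $c$.

\begin{lem}\label{strand_lem}
Consider two strands which leave a $c$-line $L$ on the same side and end on $L'$
and $L''$, both on the left side or both on the right side.
\begin{itemize}
\item[(a)] The elements $t_L$ and $t_{L'}$ do not commute modulo $D_d$. In
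particular, $L\not\sim L'$ and $t_L\notin D_d$.
\item[(b)] If $L'\sim L''$, then $L''=t_L^aL'$ for some $a$ divisible by $p$.
\end{itemize}
\end{lem}

\begin{proof}
Let $R$ be the surface $S$ cut along $c$. The strands project to essential
simple arcs $u$ and $v$ in $R$, which either are disjoint or coincide as sets.
The commutator $[t_L,t_{L'}]\ne1$ is represented by a short path in the graph
$c\cup u$, so (a) follows from Lemma \ref{short_lem}.

For (b), we first show that $u$ and $v$ are isotopic as undirected arcs, with
the ends allowed to slide along $\partial R$. Suppose not. A regular
neighbourhood $P$ of the union of $v$ and the boundary circles which it meets is
a pair of pants. We may assume that $u$ crosses the frontier of $P$ in $R$ just
twice, near its ends. An essential simple arc in $P$ is determined by the
circles it joins, so $u$ cannot be isotoped into $P$. Hence $u$ forms no bigon
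with the frontier, and some frontier curve $b$ meets $u$ essentially, once or
twice. The Dehn twist $\tau$ about $b$ then changes the isotopy class of $u$,
while it fixes $c\cup v$.

Lift $\tau$ to $U$ so that it fixes $L$ pointwise. The lift fixes $L''$, and
takes $L'$ to a line $\tau L'\ne L'$. Since $D_d$ is characteristic,
$\tau L'\sim\tau L''=L''\sim L'$. Thus $t_{\tau L'}t_{L'}^{-1}$ is a non-trivial
element of $D_d$. But it is represented by the path
$\tau(u)\,c\,\tau(u)^{-1}u\,c^{-1}u^{-1}$, which is homotopic to a path of fewer
than $100$ edges in the graph $c\cup u\cup b$. This contradicts
Lemma \ref{short_lem}.

Suppose that $v$ is isotopic to the reverse of $u$. Then some $h\in\pi$
satisfies $hL=L'$ and $hL''=L$. So $h^2L=hL'\sim hL''=L$, i.e.\ $h^2$ commutes
with $t_L$ modulo $D_d$. The group $\pi/D_d$ has odd exponent $p$, so the same
holds for $h$. Then $L'\sim L$, contrary to (a).

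Hence the isotopy respects the directions, and $L''=t_L^aL'$ for some $a$. The
element $t_L^a$ commutes with $t_{L'}$ modulo $D_d$. By (a) this forces
$p\mid a$.
\end{proof}

\subsection{Parallel strands in a finite cover}\label{cover_sec}
Let $\alpha$, $\beta$ be as in Theorem \ref{main_th}, in minimal position. Put
$$s=\lceil\log_22n\rceil,\qquad r=100s,\qquad \ell=C_0s^3,\qquad j=4d\ell,$$
and choose a prime $p$ with $j\le p\le2j$. Here $C_0$ is an absolute integer
constant, so large that $j\ge p_0$ and
\begin{equation}\label{eps_eq}
\Ge:=\frac{\log_2(6pn)}{\ell}\le\frac1{10^4s^2}.
\end{equation}
Such a constant exists, because $\log_2(6pn)\le\log_2(48dC_0)+4s$. Consider the
finite cover $\tS=U/D_j$. By a {\em lift} of a curve or an arc we now mean a
component of its preimage in $\tS$. Fix a lift $\ta$ of $\alpha$. It covers
$\alpha$ with degree $q\in\{1,p\}$.

Let $c$ be any curve in minimal position with $\alpha$, with $M$ crossings,
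$1\le M\le3n$. A {\em state} is a point of $\ta$ over $\alpha\cap c$ together
with one of the two directions along $\ta$. There are $2qM$ states. Moving to
the next crossing defines a permutation $\sigma$ of the states. To a state
$\omega$ we assign a vertex $v(\omega)$ and an edge $e(\omega)$. The vertex is
the lift of $c$ through the point, together with the side towards which $\omega$
is directed. The edge is the $D_j$-orbit of the ordered pair of $c$-lines joined
by a strand which covers the segment from $\omega$ to $\sigma\omega$. We obtain
a finite directed graph, in which $e(\omega)$ goes from $v(\omega)$ to
$v(\sigma\omega)$.

The {\em weight} $w$ of a vertex or an edge is the number of states to which it
is assigned. At each vertex choose an outgoing edge of the largest weight. Call
$\omega$ {\em exceptional} if $e(\omega)$ is not the chosen edge.

\begin{lem}\label{entropy_lem}
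At most $2qM\Ge$ states are exceptional.
\end{lem}

\begin{proof}
We claim that two directed paths of the same length $m\le\ell$ with the same
endpoints coincide. Lift them to sequences of $c$-lines $L_0,L_1,\dots,L_m$ and
$L_0,L'_1,\dots,L'_m$. In each sequence every line lies beyond the previous one,
and $L'_m=gL_m$ for some $g\in D_j$. Take the point $o$ just beyond $L_m$. Then
$go$ is just beyond $L'_m$, so
$$W(g)=\bigl(L_1^{a_1}\cdots L_m^{a_m}\bigr)^{-1}
\bigl((L'_1)^{a'_1}\cdots(L'_m)^{a'_m}\bigr),\qquad a_i,a'_i=\pm1.$$
Pass to the equivalence classes. By Lemma \ref{strand_lem}(a), neighbouring
letters within each bracket remain distinct. If the two brackets gave different
words, the product would reduce to a word as in Lemma \ref{word_lem}, with at
most $2\ell$ factors and with exponents $\pm1$, $\pm2$. This is impossible,
since $g\in D_{4d\ell}$. Hence $L_1\sim L'_1$ and $a_1=a'_1$. By
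Lemma \ref{strand_lem}(b) the first edges of the two paths coincide, as
$t_{L_0}^p\in D_j$. The claim follows by induction on $m$.

Now consider the random walk which leaves a vertex $v$ along an edge $e$ with
probability $w(e)/w(v)$. Since $\sigma$ is a permutation, the distribution
$w(v)/2qM$ is stationary. Start the walk from it. Each step has conditional
entropy
$$H=\frac1{2qM}\sum_\omega\log_2\frac{w(v(\omega))}{w(e(\omega))}.$$
Given the initial vertex, the first $\ell$ steps are determined by the final
vertex. Therefore $\ell H\le\log_2(2qM)$, and $H\le\Ge$. All terms in the sum are
non-negative, and those of the exceptional states are at least $1$.
\end{proof}

\subsection{Signs of the crossings}
A {\em transversal} is an arc with endpoints off $\alpha$, which meets $\alpha$
and is contained in some curve in minimal position with $\alpha$. If $J$ is a
transversal or such a curve, let $|J|$ be the number of its crossings with
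$\alpha$. There are $q|J|$ points of $\ta$ over them. Define the {\em defect}
$\Delta(J)$ as the least proportion of these points which must be discarded so
that, on each lift of $J$, all the remaining crossings have the same sign. Let
$\Delta_m$ be the largest defect of a transversal with $|J|\le m$. Clearly
$\Delta_1=0$.

\begin{lem}\label{closed_lem}
If a curve $c$ is in minimal position with $\alpha$ and $1\le|c|\le n$, then
$\Delta(c)\le\Delta_{|c|}+2\Ge$.
\end{lem}

\begin{proof}
Group together the crossings on a $c$-line whose strands to the left are
parallel. By Section \ref{lines_sec}, this divides the crossings of $c$ among
disjoint transversals $J_i\subset c$, and each group in $U$ is the set of
crossings on one component over some $J_i$. Discard the points of $\ta$ whose
state directed to the left of $c$ is exceptional. By Lemma \ref{entropy_lem}
their proportion is at most $2\Ge$. The remaining points on a lift of $c$ have
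the same edge, so they lie on a single lift of a single $J_i$. It is now enough
to discard a proportion $\Delta(J_i)$ of the points over each $J_i$.
\end{proof}

To go back from arcs to curves we need a short closure.

\begin{lem}\label{closure_lem}
Every transversal $J$ is contained in a curve $c$ in minimal position with
$\alpha$, such that $|c|\le3|J|$.
\end{lem}

\begin{proof}
Let $b\supset J$ be a curve in minimal position with $\alpha$. It is cut by
$\alpha$ into essential arcs. The {\em type} of a crossing of $b\setminus J$
consists of its sign and of the component of $\alpha\setminus J$ containing it.
There are $|J|$ such components. Whenever two crossings have the same type,
delete the arcs of $b\setminus J$ between them, and treat the two free ends as
one crossing of that type. Eventually each type occurs at most once. So on each
component of $\alpha\setminus J$ the remaining arcs have equally many ends on
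the two sides, and at most two on each. Join these ends in their order along
$\alpha$, by disjoint segments crossing $\alpha$ once. This gives an embedded
closed $1$-manifold. Let $c$ be its component containing $J$. The arcs into
which $\alpha$ cuts $c$ are still essential, so $c$ is non-contractible and
forms no bigon with $\alpha$.
\end{proof}

\begin{lem}\label{half_lem}
For $2\le m\le n$ we have
$\Delta_m\le\Delta_{\lfloor m/2\rfloor}+8r\Ge+12/r$.
\end{lem}

\begin{proof}
The numbers $\Delta_m$ do not decrease with $m$, so it suffices to consider a
transversal $J$ with $|J|=m$. Close it up to a curve $c$ with $M=|c|\le3m$.
Place a copy of $J$ on a $c$-line $L_0$. From each crossing of $J$ follow the
$\alpha$-line to the left, and record the next $r$ $c$-lines which it meets. By
Section \ref{lines_sec}, the crossings with a given record are consecutive. Thus
$J$ is divided into transversals, which we call {\em blocks}.

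Discard a point of $\ta$ over $J$ if one of
$\omega,\sigma\omega,\dots,\sigma^{r-1}\omega$ is exceptional, where $\omega$ is
its state directed to the left. By Lemma \ref{entropy_lem} this is a proportion
of at most $6r\Ge$. Let us check that two remaining points on the same lift of
$J$ belong to the same block. Suppose that the two $\alpha$-lines have run in
parallel up to a $c$-line $L$, and cross it at $x$ and $y$. These points are
fewer than $M$ crossings apart. The next edges agree, so for some
$t_L^a\in D_j$ the strands from $y$ and from $t_L^ax$ are parallel. These two
points are also fewer than $M$ crossings apart, whence $|a|<2$. Since
$t_L\notin D_j$, we get $a=0$, and the two $\alpha$-lines remain parallel for
one more step.

It is therefore enough to show that every block $K$ satisfies
\begin{equation}\label{block_eq}
\Delta(K)\le\Delta_{\lfloor m/2\rfloor}+2\Ge+12/r.
\end{equation}
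This is clear if $|K|\le m/2$. Assume that $h=|K|>m/2$, so that $h\ge2$. We will
see that $\alpha$ then spirals around a curve with few crossings.

Let $A_0,\dots,A_{h-1}$ be the $\alpha$-lines through the crossings of $K$, in
order. They meet the same $c$-lines $L_0,\dots,L_r$, each in $h$ consecutive
crossings $x_{i,y}=L_i\cap A_y$. Denote the projections of these points to $S$
by $\bar x_{i,y}$, and call $(\bar x_{i,0},\dots,\bar x_{i,h-1})$ the $i$-th
{\em row}. Its {\em direction} is the side of $c$ towards which we are moving
there. As $S$ is oriented, rows with the same direction are numbered in the same
sense along $c$. Among the pairs of rows with the same direction choose a pair
$a<b$ whose first points are nearest to each other, say $\delta$ crossings apart
on $c$. More than $r/2$ rows share a direction, so
$$\delta\le2M/r<12h/r\le h/2.$$
Reversing the numbering of the $A_y$ if necessary, we have
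$\bar x_{b,y}=\bar x_{a,y+\delta}$ for $y+\delta<h$. Let $g\in\pi$ take
$x_{b,0}$ to $x_{a,\delta}$. Then $g\ne1$ and
\begin{equation}\label{shift_eq}
gA_y=A_{y+\delta}\qquad\text{for }y+\delta<h.
\end{equation}
In particular $\delta>0$, since $g$ cannot preserve both $A_0$ and $A_1$.

Let $u\subset c$ be the projection of the segment $[x_{a,0},x_{a,\delta}]$ of
$L_a$, and $v\subset\alpha$ the projection of the segment $[x_{a,0},x_{b,0}]$ of
$A_0$. They have the same endpoints. We claim that the interior of $v$ misses
$u$. Suppose that $\bar x_{i,0}=\bar x_{a,y}$ with $a<i<b$ and $y\le\delta$. If
the rows $i$ and $a$ have the same direction, this contradicts the choice of
$\delta$. Otherwise, following $\alpha$, we find that
$\bar x_{i-t,0}=\bar x_{a+t,y}$ for $0\le t\le i-a$, always with opposite
directions. If $i-a$ is even, the middle row has two opposite directions, which
is absurd. If $i-a$ is odd, some element of $\pi$ interchanges the two middle
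lines. Its square preserves both and hence is trivial. This is absurd too, since
$\pi$ is torsion-free.

Thus $c^*=u\cup v$ is a simple closed curve. The ends of $u$ lie on opposite
sides of $v$, so after a small isotopy $c^*$ has $\delta$ crossings with
$\alpha$. The arcs into which $\alpha$ cuts it are isotopic to arcs of $c$. So
$c^*$ is non-contractible and is in minimal position with $\alpha$. The
$c^*$-line containing $[x_{a,0},x_{a,\delta}]$ is invariant under $g$. By
\eqref{shift_eq} it crosses $A_0,\dots,A_{h-1}$ consecutively, with the same
signs as $K$ does, for a suitable orientation of $c^*$.

Discard the points of $\ta$ over the last $h-\delta\lfloor h/\delta\rfloor$
crossings of $K$. Slide each of the others along $\ta$, as prescribed by the
segment of $A_y$ from $K$ to this $c^*$-line. We obtain a map to the points of
$\ta$ over $c^*$, all of whose fibres have $\lfloor h/\delta\rfloor$ elements.
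It preserves the signs, and sends the points on one lift of $K$ to one lift of
$c^*$. Hence $\Delta(K)\le\delta/h+\Delta(c^*)$. Since
$|c^*|=\delta\le m/2$, Lemma \ref{closed_lem} gives \eqref{block_eq}.
\end{proof}

\subsection{The proof of Theorem \ref{main_th}}
We keep the notation of Section \ref{cover_sec}.

\begin{proof}[Proof of Theorem \ref{main_th}]
Apply Lemma \ref{closed_lem} to $\beta$, and then Lemma \ref{half_lem} at most
$s-1$ times. By \eqref{eps_eq},
$$\Delta(\beta)\le s\,(8r\Ge+12/r)\le0.08+0.12<1/2.$$
If $\ta$ had algebraic intersection number zero with every lift of $\beta$, the
defect would be exactly $1/2$. So there is a lift $\tb$ with
$\ta\cdot\tb\ne0$. We will read this number off a $\mu$-invariant of low degree.

Let $Q=\pi/D_j$, and let $B\subset Q$ be the stabilizer of $\tb$; it has at most
$p$ elements. The set $Z$ of those $g\in Q$ for which $g\tb$ meets $\ta$
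contains $B$ and has at most $p^2n$ elements. Consider a uniformly random
function $Q\to\F_p$ of degree less than $j$ which vanishes at $1$. It vanishes
at any other given element with probability $1/p$. Put $m=s+2$, so that
$p^m>p^2n$. Then there are $m$ such functions with no common zero in
$Z\setminus\{1\}$. Let $\chi:Q\to\Z/p^m$ be the indicator function of their
common zero set, and put
$$\phi(g\tb)=\sum_{b\in B}\chi(gb).$$
This function equals $1$ on $\tb$ and $0$ on all the other lifts of $\beta$
which meet $\ta$. Regard it as a function on $\cL_\beta$. By
Lemma \ref{indicator_lem} its degree is less than $2pmj$. So, by
Lemma \ref{degree_lem}, the degree of $\mu_\phi:\pi\to\Z/p^m$ is at most $2pmj$.

An element $g\in D_j$ determines a loop in $\tS$. By \eqref{split_eq},
$\mu_\phi(g)$ is the sum of its algebraic intersection numbers with the lifts of
$\beta$, weighted by $\phi$. Let $a=t_A$, where $A$ is an $\alpha$-line over
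$\ta$. By assumption $a\equiv a'$ modulo $\gamma_{k+1}$, where $a'$ is freely
homotopic to a loop disjoint from $\beta$. Both $a^p$ and $(a')^p$ lie in $D_j$,
and
$$\mu_\phi(a^p)=\frac pq\;\ta\cdot\tb,\qquad \mu_\phi\bigl((a')^p\bigr)=0.$$
The first number is a non-zero integer of absolute value at most $pn$, so it is
non-zero modulo $p^m$. Thus $\mu_\phi$ does not factor through
$\pi/\gamma_{k+1}$, and its degree exceeds $k$. We conclude that
$$k<2pmj\le4j^2(s+2)=64d^2C_0^2\,s^6(s+2).$$
Since $d$ and $C_0$ are absolute constants and $s=\lceil\log_22n\rceil$, the
theorem follows.
\end{proof}

\begin{thebibliography}{MP2}

\bibitem[AHT]{AHT} I. Agol, J. Hass, W. Thurston, {\em The computational
complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[AHL]{AHL} N. Alon, S. Hoory, N. Linial, {\em The Moore bound for
irregular graphs}, Graphs Combin. 18 (2002).

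\bibitem[Ba]{Ba} G. Baumslag, {\em On generalised free products}, Math. Z. 78
(1962).

\bibitem[BZ]{BZ} M. Boggi, P. Zalesskii, {\em Characterizing closed curves on
Riemann surfaces via homology groups of coverings}, Int. Math. Res. Not. (2015).

\bibitem[El]{El} A. Elkasapy, {\em A new construction for the shortest
non-trivial element in the lower central series}, arXiv:1610.09725.

\bibitem[FLM]{FLM} B. Farb, C. Leininger, D. Margalit, {\em The lower central
series and pseudo-Anosov dilatations}, Amer. J. Math. 130 (2008).

\bibitem[FM]{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups},
Princeton University Press (2012).

\bibitem[Fox]{Fox} R. H. Fox, {\em Free differential calculus. I}, Ann. of Math.
57 (1953), 547--560.

\bibitem[Ha]{Ha} P. Hall, {\em The Edmonton notes on nilpotent groups}, Queen
Mary College Mathematics Notes (1969).

\bibitem[He]{He} J. Hempel, {\em 3-manifolds as viewed from the curve complex},
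Topology 40 (2001).

\bibitem[MP1]{MP1} J. Malestein, A. Putman, {\em On the self-intersections of
curves deep in the lower central series of a surface group}, Geom. Dedicata 149
(2010), 73--84.

\bibitem[MP2]{MP2} J. Malestein, A. Putman, {\em Pseudo-Anosov dilatations and
the Johnson filtration}, Groups Geom. Dyn. 10 (2016); arXiv:1307.6226.

\bibitem[Po]{Po} M. Polyak, {\em Skein relations for Milnor's
$\mu$-invariants}, Algebr. Geom. Topol. 5 (2005), 1471--1479.

\bibitem[Wi]{Wi} R. M. Wilson, {\em A lemma on polynomials modulo $p^m$ and
applications to coding theory}, Discrete Math. 306 (2006).

\end{thebibliography}

\end{document}
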